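\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
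\newcommand{\fm}{\mathfrak{m}}

\title[A short proof of liftability for $F$-split surfaces]
{A short proof that globally $F$-split surfaces lift to characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bernasconi, Brivio, Kawakami and Witaszek that globally $F$-split surface pairs lift equisingularly to the Witt vectors. It uses neither the minimal model program nor the classification of surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$, and let $W=W(k)$ be its ring of Witt vectors. A projective variety over $k$ need not come from characteristic zero \cite{Ser61}, but a splitting of the Frobenius morphism is expected to force it to. Globally $F$-split varieties lift modulo $p^2$ (see \cite{Zda18}), and conjecturally they lift over $W$ (cf.\ \cite[Section 1.7]{AZ21}). For surfaces, Bernasconi, Brivio, Kawakami and Witaszek confirmed this in a strong form, which keeps track of the singularities and of a boundary. The purpose of this article is to give a simpler proof of their theorem.

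\begin{theorem}[{cf.\ \cite[Theorem 1.3 and Section 5]{BBKW24}}]\label{t-main}
Let $X$ be a normal projective surface over $k$ and let $D$ be a reduced Weil divisor such that $(X,D)$ is globally $F$-split. Let $f\colon Y\to X$ be any log resolution of $(X,D)$, and set $E=f_*^{-1}D+\Ex(f)$. Then there are projective liftings $(\cX,\cD)$ of $(X,D)$ and $(\cY,\cE)$ of $(Y,E)$ over $W$, and a lifting $\widetilde f\colon\cY\to\cX$ of $f$, such that
\begin{enumerate}
\item[(a)] $\widetilde f$ is birational and $\widetilde f_*\cO_{\cY}=\cO_{\cX}$;
\item[(b)] $\Ex(\widetilde f)$ is the union of the liftings of the $f$-exceptional curves;
\item[(c)] $\widetilde f$ maps the other components of $\cE$ onto the corresponding components of $\cD$.
\end{enumerate}
In particular, $(X,D)$ is strongly log liftable in the sense of \cite{BBKW24}.
\end{theorem}

The proof in \cite{BBKW24} runs a minimal model program and treats its outputs separately, using liftings modulo $p^2$ and logarithmic Akizuki--Nakano vanishing. For klt Calabi--Yau surfaces it goes through the Bombieri--Mumford classification and quotes the theories of canonical liftings. For non-klt surfaces with $K_X\sim0$ it classifies the crepant models and lifts each type by hand. A case in characteristic $2$ missing from this last classification was supplied by Bernasconi and Posva \cite{BP25}, who also treat non-normal $K$-trivial surfaces. We know of no other proof.

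None of these results is quoted below, and the two canonical liftings that we still need are constructed directly. Our inputs are the Cartier operator, Jacobson's correspondence for derivations, standard deformation theory, and basic surface theory, including rational double points.

\begin{remark}
Several ideas in the proof come from earlier work.
\begin{enumerate}
\item[(a)] Theorem \ref{t-key} is a logarithmic version, for open surfaces, of a theorem of Jovinelly, Lehmann and Riedl \cite[Theorem 3.6]{JLR26}: on a projective globally $F$-split variety, every quotient of the tangent sheaf has pseudo-effective determinant. The mechanism, which plays a $p$-closed foliation \cite{Eke87} against the splitting, is the same as theirs. Deducing log liftability from bounds on subsheaves of $\Omega^1_Y(\log E)$ is the method of \cite{Kaw22,BBKW24}.
\item[(b)] The canonical liftings of Proposition \ref{p-canonical} are due to Nori and Srinivas \cite[Appendix]{MS87} and to Nygaard \cite{Nyg83}. We reproduce the argument of the former. For the latter we use an elementary form of the period map of \cite{Nyg83,BT24}. The reduction to this proposition by a cyclic cover and equivariant blow-ups follows \cite[Section 4.1]{BBKW24}.
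\item[(c)] Blowing down a deformation by pushing forward its structure sheaf is classical \cite{Wah76,CvS09}. Lemma \ref{l-dubois} is an instance of the principle that $F$-injective singularities are Du Bois \cite{Sch09}. Proposition \ref{p-polarisation} is modelled on the deformation theory of K3 surfaces with a polarisation not divisible by $p$ \cite{Del81,Ogu79}.
\end{enumerate}
\end{remark}

\noindent\textbf{Sketch of the proof.}
There are two tasks: (a) to lift $(Y,E)$ formally, and (b) to blow the lifting down and algebraise it.

\smallskip
\emph{Part (a).} A non-zero obstruction space gives a non-zero map $\omega_Y^{-1}\to\Omega^1_Y(\log E)$. Unless $X$ is klt with $K_X\equiv0$, its image defines a $p$-closed foliation, and restricting the Frobenius splitting to the first integrals produces a section which cannot exist (Section \ref{s-forms}). A klt Calabi--Yau surface is birationally a finite quotient of a smooth surface with a canonical lifting, and we take invariants (Section \ref{s-cy}).

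\smallskip
\emph{Part (b).} The splitting shows that every formal lifting of $(Y,E)$ blows down to one of $(X,D)$. It remains to lift an ample line bundle, and the only case needing a further argument is that of a non-klt surface with $K_X\sim0$. There we add to $E$ one curve whose class is not divisible by $p$, and check that the obstruction space is still zero (Section \ref{s-lift}).

\section{Preliminaries}

\subsection{Notation and standard facts}\label{ss-notation}
\begin{enumerate}
\item[(a)] We write $W_n=W/p^n$. A \emph{lifting} of a pair $(X,D)$ over $W$ or $W_n$ is a flat scheme with closed fibre $X$, together with a flat closed subscheme lifting each prime component of $D$. A \emph{formal lifting} of a scheme, a pair or a sheaf is a compatible system of flat liftings over all the $W_n$. We indicate it by a subscript $n$.
\item[(b)] In a lifting of an snc pair $(Y,E)$, the components of $E$ lift to Cartier divisors with smooth intersections. Thus every divisor $N$ supported on $E$ has a natural lifting $N_n$. If $H^2(Y,T_Y(-\log E))=0$, then $(Y,E)$ has a formal lifting \cite[Proposition 8.6]{Kat96}.
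\item[(c)] Let $\omega$ be a rational $2$-form on a normal surface $Z$ with $\Div_Z\omega=0$. If $\omega$ is regular on a resolution, then $Z$ has only rational double points. In particular, its singularities are rational and $\Q$-factorial. On the minimal resolution, $\omega$ has no zeros, and the exceptional divisor is snc with rational components \cite{Art66,Lip69}.
\end{enumerate}

\subsection{The Cartier operator}
On a smooth variety, let $B\Omega^i\subset Z\Omega^i\subset F_*\Omega^i$ be the sheaves of exact and closed forms. The Cartier operator $C\colon Z\Omega^i\to\Omega^i$ is surjective with kernel $B\Omega^i$. It satisfies $C(a^p\alpha)=aC(\alpha)$ and commutes with pull-back. A closed rational $1$-form is fixed by $C$ if and only if it equals $\dlog u=du/u$ for a rational function $u$. In the \'etale topology there is an exact sequence
\begin{equation}\label{e-milne}
0\to\cO^*/p\xrightarrow{\ \dlog\ }Z\Omega^1\xrightarrow{\ 1-C\ }\Omega^1\to0,
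\end{equation}
where $\cO^*/p^n$ denotes the sheaf of units modulo $p^n$-th powers. See \cite[Section 0.2]{Ill79}.

\subsection{Frobenius splittings}\label{ss-split}
Let $K$ be the function field of a surface. A \emph{splitting} is an additive map $\sigma\colon K\to K$ with $\sigma(a^pb)=a\sigma(b)$ and $\sigma(1)=1$. Given a rational $2$-form $\eta\ne0$, there is a unique $h\in K^*$ such that
\begin{equation}\label{e-sigma}
\sigma(a)\,\eta=C(ah\eta)\qquad\text{for all }a\in K.
\end{equation}
On any normal model $Y$ of $K$, set
\[
\Delta_Y=\tfrac1{p-1}\Div_Yh-\Div_Y\eta\sim_\Q-K_Y .
\]
This does not depend on $\eta$. Let $P\subset Y$ be a prime divisor with coefficient $\delta$ in $\Delta_Y$, and let $\fm_P$ be the maximal ideal of its local ring. Duality for Frobenius \cite[Section 1.3]{BK05} gives, for $i,j\in\Z$,
\begin{equation}\label{e-val}
\sigma(\fm_P^i)\subset\fm_P^j\iff(p-1)\delta+i\ge pj .
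\end{equation}
As $\sigma(1)=1$, we always have $\delta\le1$. If $\delta=1$, then $\sigma(\fm_P)\subset\fm_P$.

A pair $(X,D)$ with $D$ reduced is \emph{globally $F$-split} if $\cO_X\to F^e_*\cO_X((p^e-1)D)$ splits for some $e>0$. This map factors through the one with $e=1$. So by \eqref{e-val}, the condition means that $\Delta_X\ge D$ for some splitting $\sigma$. If moreover $X$ is projective, then Frobenius is injective, hence bijective, on each $H^i(X,\cO_X)$.

\subsection{Two lemmas on formal liftings}
In this subsection, $G$ is a finite group, possibly trivial, acting on a smooth surface $S$ and on a formal lifting $(S_n)$ of it.

\begin{lemma}\label{l-push}
Let $q\colon S\to Y$ be a $G$-invariant morphism, and let $(M_n)$ be an equivariant formal lifting of a line bundle on $S$. Put $N_n=(q_*M_n)^G$. If all the maps $N_{n+1}\to N_n$ are surjective, then $N_n$ is flat over $W_n$ and $N_{n+1}/p^n=N_n$.
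\end{lemma}

\begin{proof}
Apply the left exact functor $(q_*-)^G$ to $0\to M_{n-j}\xrightarrow{p^j}M_n\to M_j\to0$. As $N_n\to N_{n-j}$ is onto, the kernel of $N_n\to N_j$ is $p^jN_n$. This is also the kernel of $p^{n-j}\colon N_n\to N_j\hookrightarrow N_n$, which proves flatness.
\end{proof}

If the lemma applies to $(\cO_{S_n})$ and $(q_*\cO_S)^G=\cO_Y$, then the rings $(q_*\cO_{S_n})^G$ define a formal lifting $(Y_n)$ of $Y$. We shall also use two standard consequences of flatness over $W_n$. A flat lifting of a line bundle is a line bundle. A map of flat modules which is injective modulo $p$ is injective with flat cokernel.

\begin{lemma}\label{l-blowup}
Suppose that the stabilisers of all closed points of $S$ have order prime to $p$, and that $(S_n,B_n)$ is an equivariant formal lifting of an snc pair $(S,B)$. Let $b\colon S'\to S$ be the blow-up of an orbit. Then $(S',b_*^{-1}B+\Ex(b))$ and $b$ have equivariant formal liftings.
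\end{lemma}

\begin{proof}
Let $s$ be a point of the orbit. Let $R_n$ be the intersection of the components of $B_n$ through $s$, with $R_n=S_n$ if there are none. It is smooth over $W_n$ and stable under the stabiliser $G_s$. The extensions of a $G_s$-fixed $W_n$-point of $R_n$ to $R_{n+1}$ form an affine space over $k$, in which the barycentre of any $G_s$-orbit is fixed. So $s$ extends to compatible $G_s$-fixed sections of the $R_n$. Their distinct $G$-translates are disjoint, and we blow them up.
\end{proof}

\section{Logarithmic forms on globally $F$-split surfaces}\label{s-forms}

In this section we show that the obstruction space vanishes outside the klt Calabi--Yau case. Call a line bundle on a smooth surface $U$ \emph{positive} if it is $\Q$-linearly equivalent to a non-zero effective $\Q$-divisor. If $H^0(U,\cO_U)=k$, then the inverse of a positive line bundle has no non-zero section.

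\begin{theorem}\label{t-key}
Let $(U,E)$ be a globally $F$-split snc surface pair, not necessarily proper, with $H^0(U,\cO_U)=k$. Then $\Omega^1_U(\log E)$ contains no positive line bundle.
\end{theorem}

\begin{proof}
Fix a splitting $\sigma$ of $K=k(U)$ with $\Delta_U\ge E$, and suppose that $L\subset\Omega^1_U(\log E)$ is positive. Its saturation is again a positive line bundle, so we may assume that $L$ is saturated. We shall reach a contradiction by constructing a non-zero section of $L^{1-p}$.

\smallskip
\emph{Step 1: the foliation.} The annihilator $\cF\subset T_U(-\log E)$ of $L$ is isomorphic to $L\otimes\omega_U(E)^{-1}$. It is positive, because $-(K_U+E)\sim_\Q\Delta_U-E\ge0$. The sheaf $T_U(-\log E)$ is closed under $p$-th powers, and $(a\xi)^p\equiv a^p\xi^p$ modulo $\cO_U\xi$. Hence $\xi\mapsto\xi^p|_L$ defines a section of $(\cF^{p}\otimes L)^{-1}$, which must vanish. So $\cF$ is $p$-closed. By Jacobson's correspondence, its field of constants $K'$ satisfies $[K:K']=[K':K^p]=p$. For every $z\in K'\setminus K^p$ we have $K'=K^p(z)$, and $\dlog z$ is a non-zero rational section of $L$.

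\smallskip
\emph{Step 2: the section.} For such a $z$, put
\[
\theta_z=\sum_{i=0}^{p-1}\sigma(z^i)^pz^{-i}\in K'.
\]
If $0<|m|<p$, then $z^m\dlog z$ is exact. It follows that
\begin{equation}\label{e-theta}
C(a\theta_z\dlog z)=\sigma(a)\dlog z
\end{equation}
for $a=1,z,\dots,z^{p-1}$, and therefore for all $a\in K'$. In particular $\theta_z\neq0$. Moreover, \eqref{e-theta} characterises $\theta_z$ in $K'$, since for $0\ne b\in K'$ and $a=b^{-1}$ we have $C(ab\dlog z)\ne0$.

If $w\in K'\setminus K^p$ is another choice, then $\dlog w=c\dlog z$ with $c\in K'$, and
\[
C(a\theta_wc\dlog z)=\sigma(a)\,c\dlog z=C(a\theta_zc^p\dlog z)\qquad\text{for all }a\in K'.
\]
So $\theta_w=c^{p-1}\theta_z$. Thus $\theta=\theta_z(\dlog z)^{1-p}$ is a non-zero rational section of $L^{1-p}$ which does not depend on $z$.

\smallskip
\emph{Step 3: regularity.} Let $P\subset U$ be a prime divisor with local ring $R$, so that $\sigma(R)\subset R$. The extension of discrete valuation rings $R\cap K'\subset R$ is finite of degree $p$. Hence either its residue degree or its ramification index is $1$.

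In the first case, choose a unit $z\in R\cap K'$ whose residue is not a $p$-th power. Then $\dlog z$ generates $L$ at $P$, and $\theta_z\in R$.

In the second case, choose a uniformiser $z$ of $R$ lying in $K'$. If $P\not\subset E$, then $dz$ generates $L$ at $P$, and $\theta=z^{p-1}\theta_z(dz)^{1-p}$ with $z^{p-1}\theta_z\in R$. If $P\subset E$, then $\dlog z$ generates $L$ at $P$, and $\theta_z\in R$ because $\sigma(z^i)\in zR$ for $i\ge1$.

In all cases $\theta$ is regular at $P$, so it is a global section of $L^{1-p}$.
\end{proof}

The following notation is in force for the rest of the article.

\begin{setting}\label{setting}
Let $(X,D)$, $f\colon Y\to X$ and $E$ be as in Theorem \ref{t-main}. Fix a splitting $\sigma$ of $K=k(X)$ with $\Delta_X\ge D$. Let $U\subset Y$ be the complement of those $f$-exceptional curves whose coefficient in $\Delta_Y$ is less than $1$.
\end{setting}

\begin{corollary}\label{c-vanishing}
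If $\Delta_U\ne0$, then $H^0(U,\Omega^1_U(\log E)\otimes\omega_U)=0$, and $(Y,E)$ has a formal lifting.
\end{corollary}

\begin{proof}
By construction $\Delta_U\ge E|_U$. As $U$ contains the complement of a finite subset of $X$, we have $H^0(U,\cO_U)=k$. The line bundle $\omega_U^{-1}$ is positive, so Theorem \ref{t-key} gives the vanishing. Therefore $H^0(Y,\Omega^1_Y(\log E)\otimes\omega_Y)=0$, and this group is Serre dual to $H^2(Y,T_Y(-\log E))$.
\end{proof}

\section{Log liftability of klt Calabi--Yau surfaces}\label{s-cy}

We now lift $(Y,E)$ when $\Delta_U=0$. This condition says that $D=\Delta_X=0$ and that $X$ is klt.

\subsection{Smooth $K$-trivial surfaces}

\begin{proposition}[{cf.\ \cite{MS87,Nyg83}}]\label{p-canonical}
Let $S$ be a smooth projective globally $F$-split surface with $\omega_S\cong\cO_S$ and $\chi(\cO_S)\ne1$. Then $S$ has a formal lifting $(S_n)$ such that
\begin{enumerate}
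\item[(a)] the action of $\Aut(S)$ lifts;
\item[(b)] every line bundle lifts;
\item[(c)] every smooth rational curve lifts uniquely.
\end{enumerate}
\end{proposition}

\begin{proof}
We work in the \'etale topology. The sheaf $B\Omega^1=F_*\cO_S/\cO_S$ has no cohomology in any degree, and neither has its Serre dual $B\Omega^2$. So both the inclusion $Z\Omega^1\subset F_*\Omega^1_S$ and $C$ are bijective on cohomology, and $C$ becomes a $p^{-1}$-linear bijection of $H^i(\Omega^1_S)$. For any such bijection, $1-C$ is surjective and its kernel is an $\mathbb F_p$-structure. Hence \eqref{e-milne} gives
\begin{equation}\label{e-fp}
\dlog\colon H^i(\cO_S^*/p)\otimes_{\mathbb F_p}k\xrightarrow{\ \sim\ }H^i(\Omega^1_S).
\end{equation}
Since $\cO_S^*$ has no $p$-torsion, $H^0(\cO_S^*/p)=\Pic(S)[p]$, and $H^1(\cO_S^*/p)$ contains $\Pic(S)/p\ne0$.

For any lifting $S_n$, the sheaf $\cU_n=1+p\cO_{S_n}=\ker(\cO^*_{S_n}\to\cO^*_S)$ is an iterated extension of $n-1$ copies of $\cO_S$. We distinguish two cases.

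\smallskip
\emph{Case 1: there is a $1$-form $0\ne\alpha\in H^0(\Omega^1_S)$.} By \eqref{e-fp} there is a line bundle $L$ of order $p$, so $\chi(\cO_S)=\chi(L)=-h^1(L)\le0$. By Theorem \ref{t-key} the zeros of $\alpha$ are isolated, and their number is $c_2(S)=12\chi(\cO_S)\le0$. So $\alpha$ has no zeros, and $\Omega^1_S\cong T_S$ is an extension of $\cO_S$ by $\cO_S$. Such a bundle cannot surject onto $\Omega^1_{\mathbb P^1}$, so (c) is vacuous. Moreover, $T_S\otimes B\Omega^1$ has no cohomology.

Suppose we are given $S_n$ with a lifting $F_n$ of Frobenius, compatible with the Frobenius of $W_n$. Locally, $S_n$ has a unique extension over $W_{n+1}$, with automorphisms $1+p^n\xi$ for $\xi\in T_S$. The extensions of $F_n$ to it form a torsor under $T_S\otimes F_*\cO_S$, and conjugation by $1+p^n\xi$ translates them by $\xi\otimes1$. So the local extensions of $(S_n,F_n)$ have no automorphisms, and their isomorphism classes form a torsor under $T_S\otimes B\Omega^1$. Therefore $(S_n,F_n)$ extends globally, uniquely up to unique isomorphism. This constructs $(S_n)$, and uniqueness gives (a).

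Define $\phi\colon\cO^*_{S_n}\to\cU_n$ by $\phi(u)=F_n^*(u)u^{-p}$. It acts as Frobenius on the graded pieces of $\cU_n$, so the composite $H^i(\cU_n)\to H^i(\cO_{S_n}^*)\to H^i(\cU_n)$ is bijective for all $i$. Hence the kernel of $\phi$ on $\Pic(S_n)$ maps isomorphically onto $\Pic(S)$, which gives (b).

\smallskip
\emph{Case 2: $H^0(\Omega^1_S)=0$.} As $T_S\cong\Omega^1_S$, Serre duality shows that both sheaves have $H^0=H^2=0$. By Riemann--Roch and \eqref{e-fp}, $10\chi(\cO_S)=h^1(\Omega^1_S)>0$. Since $\chi(\cO_S)=2-h^1(\cO_S)\ne1$, we get $H^1(\cO_S)=0$. Thus $H^1(\cU_n)=0$ for any lifting.

Put $\Lambda_n=H^1(\cO_S^*/p^n)$. As $H^2(\cO_S^*/p)=0$, the maps $\Lambda_{n+1}\to\Lambda_n$ are onto, and hence $\Lambda_n/p=\Lambda_1$. A lifting $S_n$ gives an exact sequence
\[
0\to\cU_n\to\cO^*_{S_n}/p^n\to\cO^*_S/p^n\to0,
\]
and so a connecting map $\pi(S_n)\colon\Lambda_n\to H^2(\cU_n)$. We claim that, up to unique isomorphism, exactly one $S_n$ has $\pi(S_n)=0$. This condition is preserved by reduction, so we may argue by induction.

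Suppose that $\pi(S_n)=0$. Extensions $S_{n+1}$ of $S_n$ exist, have no automorphisms, and form a torsor under $H^1(T_S)$. For each of them, $\pi(S_{n+1})$ takes values in $\ker(H^2(\cU_{n+1})\to H^2(\cU_n))=H^2(\cO_S)$. By \eqref{e-fp} it is therefore an element of
\[
\Hom(\Lambda_1,H^2(\cO_S))=\Hom_k(H^1(\Omega^1_S),H^2(\cO_S)).
\]
In \v Cech terms, represent $\lambda\in\Lambda_{n+1}$ by units $u_{ij}$ and lift them to units $\tilde u_{ij}$ on $S_{n+1}$. Then $\pi(S_{n+1})(\lambda)$ is represented by $\tilde u_{ij}\tilde u_{jl}\tilde u_{il}^{-1}$ modulo $p^{n+1}$-th powers. Regluing $S_{n+1}$ by $1+p^n\xi_{ij}$ multiplies this cocycle by $1+p^n\xi_{ij}(u_{jl})/u_{jl}$. So twisting by $\xi\in H^1(T_S)$ adds the map $\lambda\mapsto\xi\cup\dlog\lambda$ to $\pi(S_{n+1})$. The cup product $H^1(T_S)\times H^1(\Omega^1_S)\to H^2(\cO_S)$ is perfect, so exactly one extension has $\pi(S_{n+1})=0$. This proves the claim, and uniqueness gives (a).

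The obstruction map $\Pic(S)\to H^2(\cU_n)$ factors through $\pi(S_n)=0$. Hence $\Pic(S_n)=\Pic(S)$, which gives (b). Finally, a smooth rational curve $P$ has $P^2=-2$, so $\cO_S(P)$ has $h^0=1$, $h^2=0$ and, by Riemann--Roch, $h^1=0$. Its section therefore lifts, uniquely up to a unit, to the unique lifting of $\cO_S(P)$. This gives (c).
\end{proof}

\subsection{The general case}

\begin{theorem}\label{t-klt}
In Setting \ref{setting}, suppose that $\Delta_U=0$. Then $(Y,E)$ has a formal lifting to which $f^*A$ lifts, for some ample line bundle $A$ on $X$.
\end{theorem}

\begin{proof}
\emph{Step 1: a cover.} Take $\eta$ and $h$ as in \eqref{e-sigma}, so that $\Div_Xh=(p-1)\Div_X\eta$. Let $Z$ be the normalisation of $X$ in $K(s)$, where $s^{1-p}=h$. Then $Z\to X$ is \'etale in codimension one and Galois, with group $G$ of order dividing $p-1$. The form $\omega=s\eta$ satisfies $\Div_Z\omega=0$ and $C\omega=C(s^ph\eta)=\omega$. So the splitting $a\mapsto C(a\omega)/\omega$ makes $Z$ globally $F$-split.

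By assumption, $\omega^{p-1}=\eta^{p-1}/h$ is a section of $\omega_Y(E)^{p-1}$ vanishing along $E$. Logarithmic forms pull back to logarithmic forms, so $\omega$ is regular on a sufficiently high log resolution of $Z$ mapping to $Y$. By Section \ref{ss-notation}(c), $Z$ has only rational double points. Its minimal resolution $S$ has $\omega_S\cong\cO_S$, and is globally $F$-split by the same splitting.

Suppose that $\chi(\cO_S)=1$. Then $h^1(\cO_Z)=1$, and Frobenius is bijective on $H^1(\cO_Z)$. By Artin--Schreier theory, $Z$ has a connected \'etale $\Z/p$-cover $Z'$, and
\[
p=\chi(\cO_{Z'})=2-h^1(\cO_{Z'}).
\]
So $p=2$, and hence $Z=X$. In this case we replace $Z$ by $Z'$, $S$ by $S\times_ZZ'$, and $G$ by $\Z/2$.

We now have $X=Z/G$ and $\chi(\cO_S)\ne1$, and $G$ either has order prime to $p$ or acts freely on $Z$.

\smallskip
\emph{Step 2: lifting upstairs.} By Proposition \ref{p-canonical}(a) and (c), the surface $S$ together with the exceptional divisor of $S\to Z$ has a $G$-equivariant formal lifting. The map $S\dashrightarrow Y$ is $G$-invariant, so we can resolve it by blowing up orbits. We obtain a morphism $q\colon S'\to Y$. Let $B$ be the exceptional divisor of $S'\to Z$. By Lemma \ref{l-blowup}, $(S',B)$ has an equivariant formal lifting $(S'_n,B_n)$ mapping to $(S_n)$.

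\smallskip
\emph{Step 3: descent.} Factor $q$ as $S'\xrightarrow{\rho}S'/G\xrightarrow{\psi}Y$. Since $\psi$ is a proper birational morphism from a normal surface to a smooth one, $R^1\psi_*\cO_{S'/G}=0$. Let $M$ be a line bundle on $Y$, and let $(M_n)$ be an equivariant formal lifting of $q^*M$. Either $|G|$ is prime to $p$ or $\rho$ is a $G$-torsor, so $\rho_*q^*M$ has no higher $G$-cohomology on affine open sets. Hence
\[
0\to\psi^*M\to(\rho_*M_{n+1})^G\to(\rho_*M_n)^G\to0
\]
is exact, and it remains exact after applying $\psi_*$. By Lemma \ref{l-push}, the sheaves $(q_*M_n)^G$ form a formal lifting of $M$.

We use this three times. First, $M_n=\cO_{S'_n}$ gives a formal lifting $(Y_n)$ of $Y$. Next, for a component $P$ of $E$, the divisor $q^*P$ is invariant and supported on $B$. The inclusion $\cO_{S'_n}(-(q^*P)_n)\subset\cO_{S'_n}$ then descends to the ideal of a lifting of $P$.

Finally, let $A'$ be an ample line bundle on $X$. By Proposition \ref{p-canonical}(b), its pull-back to $S$ lifts, so $q^*f^*A'$ has a formal lifting $(L_n)$. With $G$ permuting the factors, $\bigotimes_{g\in G}g^*L_n$ is an equivariant lifting of $q^*f^*A$, where $A=(A')^{|G|}$. Hence $f^*A$ lifts.
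\end{proof}

\section{Liftability of the contraction}\label{s-lift}

By Corollary \ref{c-vanishing} and Theorem \ref{t-klt}, the pair $(Y,E)$ always has a formal lifting. In this section we pass from $Y$ to $X$.

\subsection{Blowing down a formal lifting}

\begin{lemma}\label{l-dubois}
Let $x\in X$ be a point whose reduced fibre $Q=f^{-1}(x)$ is a curve. Let $B$ be either zero or the strict transform of a component of $D$ through $x$. Then $R^1f_*\cO_Y(-Q-B)$ vanishes at $x$.
\end{lemma}

\begin{proof}
Shrink $X$ so that it is affine and $Y\setminus Q\cong X\setminus\{x\}$. Put $J=\cO_Y(-Q-B)$, and consider the maps
\[
H^1(Y,J)\to H^1(Y,\cO_Y(-B))\to\varinjlim_N H^1(Y,\cO_Y(N-B))=H^1(Y\setminus Q,J),
\]
where $N$ runs over the effective divisors supported on $Q$. The first map is injective: $H^0(\cO_Q(-B))$ is $k$ if $B=0$ and is zero otherwise, so $H^0(\cO_Y(-B))$ surjects onto it. The second is injective because $H^0(\cO_N(N-B))=0$. Indeed, if $N\neq 0$ then $N^2<0$, so some component $P$ of $N$ has $(N-B)\cdot P<0$. We conclude by induction from
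\[
0\to\cO_{N-P}(N-P-B)\to\cO_N(N-B)\to\cO_P(N-B)\to0 .
\]

On $Y\setminus Q$, the Frobenius map $J\to J$ has the left inverse $\sigma$. So Frobenius is injective on $H^1(Y,J)$. On the other hand, choose $N\ge Q$ such that $-N$ is $f$-ample and $H^1(Y,\cO_Y(-N-B))=0$. If $p^eQ\ge N$, then $F^e\colon J\to J$ factors through $\cO_Y(-N-B)$. So Frobenius is also nilpotent on $H^1(Y,J)$, and this group is zero.
\end{proof}

\begin{proposition}\label{p-descent}
Let $(Y_n,E_n)$ be a formal lifting of $(Y,E)$. The conclusion of Theorem \ref{t-main} holds under either of the following assumptions:
\begin{enumerate}
\item[(i)] $H^2(X,\cO_X)=0$;
\item[(ii)] for some ample line bundle $A$ on $X$, there is a formal lifting $(M_n)$ of $f^*A$ which is trivial over a neighbourhood of the non-rational singularities of $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the notation of Lemma \ref{l-dubois}, put $J_n=\cO_{Y_n}(-Q_n-B_n)$. By that lemma, $f_*J_{n+1}\to f_*J_n$ is onto near $x$. By induction on $n$, the group $H^0(\cO_{Q_n}(-B_n))$ is $W_n$ if $B=0$ and is zero otherwise. So, near $x$,
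\[
f_*\cO_{Y_n}=W_n+f_*J_n\quad\text{if }B=0,\qquad f_*\cO_{Y_n}(-B_n)=f_*J_n\quad\text{if }B\ne0 .
\]
Hence Lemma \ref{l-push} applies to both systems. The rings $f_*\cO_{Y_n}$ define a formal lifting $(X_n)$ of $X$, with morphisms $Y_n\to X_n$ lifting $f$. The ideals $f_*\cO_{Y_n}(-B_n)$ define liftings of the components of $D$.

In case (i), any ample line bundle $A$ lifts to $(X_n)$. In case (ii), the maps $f_*M_{n+1}\to f_*M_n$ are onto: near the non-rational singularities by the above, and elsewhere because $R^1f_*f^*A=0$. So $(f_*M_n)$ is a lifting of $A$.

Choose an effective exceptional divisor $N$ and $m>0$ such that $f^*A^m(-N)$ is ample. This line bundle lifts to $(Y_n)$. By Grothendieck's existence theorem \cite[Section 8.4]{Ill05}, all the data come from projective liftings $(\cY,\cE)$ and $(\cX,\cD)$, a morphism $\widetilde f$, and an ample line bundle $\mathcal A$ on $\cX$. The theorem on formal functions shows that $\widetilde f_*\cO_{\cY}=\cO_{\cX}$, and that each component of $\cD$ is the image of the corresponding component of $\cE$.

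The liftings of the exceptional curves are contracted by $\widetilde f$, since $\widetilde f^*\mathcal A$ has degree zero on their fibres. Conversely, let $\mathcal N$ be the lifting of $N$. As $\widetilde f^*\mathcal A^m(-\mathcal N)$ is ample, every curve contracted by $\widetilde f$ lies in $\mathcal N$. By Zariski's main theorem, $\widetilde f$ is an isomorphism away from $\mathcal N$.
\end{proof}

\subsection{Lifting a polarisation}

Suppose that $H^2(X,\cO_X)\ne0$, and let $\omega$ be a non-zero section of $\omega_X$. The effective divisor $\Div_X\omega+\Delta_X$ is $\Q$-linearly trivial, so $\Div_X\omega=\Delta_X=D=0$. For $\eta=\omega$, the function $h$ in \eqref{e-sigma} is then constant. Hence
\[
\Delta_Y=-\Div_Y\omega\qquad\text{and}\qquad\Delta_U=E|_U .
\]
Let $\Sigma\subset X$ be the finite set of images of the poles of $\omega$ on $Y$. Away from $\Sigma$, the surface $X$ has only rational double points. When $\Sigma\ne\emptyset$, the lifting of $(Y,E)$ has to be chosen with care \cite[Example 5.6]{BBKW24}.

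\begin{proposition}\label{p-polarisation}
If $H^2(X,\cO_X)\neq0$ and $\Sigma\ne\emptyset$, then $(Y,E)$ has a formal lifting satisfying Proposition \ref{p-descent}(ii).
\end{proposition}

\begin{proof}
By Lemma \ref{l-blowup} we may assume that $f$ is the minimal resolution over $X\setminus\Sigma$, so that $\omega$ has neither zeros nor poles there. Let $g\colon V\to X$ be the partial resolution which agrees with $Y$ over $X\setminus\Sigma$ and is an isomorphism near $\Sigma$. It is projective, as it carries a $g$-ample exceptional Cartier divisor.

Fix an ample line bundle $A'$ on $X$, and let $r\Z\neq0$ be the image of $\Pic(V)\to\Z$, $L\mapsto L\cdot g^*A'$. Very ample classes generate $\Pic(V)$, so there is a very ample divisor $H$ with
\begin{equation}\label{e-primitive}
H\cdot g^*A'\notin pr\Z .
\end{equation}
By Bertini's theorem, we may take $H$ to be a smooth connected curve which avoids $\Sigma$, and such that $E+H$ is snc on $Y$.

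\begin{claim}\label{claim}
$H^0(Y,\Omega^1_Y(\log(E+H))\otimes\omega_Y)=0$.
\end{claim}

Grant the claim. By Serre duality, $(Y,E+H)$ has a formal lifting. The curve $f(H)$ avoids $\Sigma$, so some multiple $A=m\,f(H)$ is Cartier. Since $g^*A-mH$ is effective and exceptional, $A$ is positive on every curve, including $f(H)$. So $A$ is ample by Nakai's criterion. The divisor $f^*A$ is supported on $E+H$, and its natural lifting defines a line bundle which is trivial over $X\setminus f(H)\supset\Sigma$, as required.

\smallskip
\emph{Proof of Claim \ref{claim}.} Write a section as $\alpha\otimes\omega$, where $\alpha$ is a rational $1$-form. Then $\alpha$ is logarithmic near $H$, so its residue along $H$ is a constant. On $U$ it is a section of $\Omega^1_U(\log(E+H))(-E)$. At the generic point of a component $P$ of $E|_U$, this means that
\begin{equation}\label{e-P}
\alpha\text{ is regular and its pull-back to $P$ is zero.}
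\end{equation}
Corollary \ref{c-vanishing} says that $H^0(U,\Omega^1_U(\log E)(-E))=0$. So if $\alpha\ne0$, its residue along $H$ is non-zero, and we scale it to be $1$.

Locally on $Y\setminus E$ we have $\alpha=\dlog t+\beta$, where $t$ is an equation of $H$ and $\beta$ is regular. Hence $d\alpha$ is regular on $Y\setminus E$, and so $d\alpha\in H^0(X,\omega_X)=k\omega$. As $C(d\alpha)=0$ and $C\omega\ne0$, the form $\alpha$ is closed. The same local expression shows that $C\alpha-\alpha$ is regular on $Y\setminus E$. It also satisfies \eqref{e-P}, because $C$ commutes with pull-back. So $C\alpha=\alpha$ by Corollary \ref{c-vanishing}, and $\alpha=\dlog u$ for some $u\in K^*$. Taking residues gives
\[
\Div_Xu=f(H)+pN
\]
for a Weil divisor $N$ on $X$.

We show that $N$ is Cartier at each $x\in\Sigma$. Near $x$ we have $\Div u=pN$, so $\sigma(u)$ and $\sigma(u^{-1})$ are local sections of $\cO_X(-N)$ and $\cO_X(N)$. In particular, their product is regular at $x$. Let $P$ be a pole of $\omega$ over $x$. By \eqref{e-P}, the order of $u$ along $P$ is divisible by $p$, and its leading coefficient is a $p$-th power in $k(P)$. Thus $u=w^pv$ with $w\in K^*$ and $v\in1+\fm_P$. Since $\sigma(1)=1$ and $\sigma(\fm_P)\subset\fm_P$, we get
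\[
\sigma(u)\,\sigma(u^{-1})=\sigma(v)\,\sigma(v^{-1})\in1+\fm_P .
\]
So this product is a unit at $x$, and $N=\Div\sigma(u)$ near $x$.

As $V$ is smooth away from $\Sigma$, the strict transform $N'$ of $N$ on $V$ is Cartier. But then $H\cdot g^*A'=-pN'\cdot g^*A'\in pr\Z$, contradicting \eqref{e-primitive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
The pair $(Y,E)$ has a formal lifting by Corollary \ref{c-vanishing} and Theorem \ref{t-klt}. If $H^2(X,\cO_X)=0$, we conclude by Proposition \ref{p-descent}(i).

Suppose that $H^2(X,\cO_X)\ne0$. If $\Sigma=\emptyset$, then $\Delta_U=0$ and $X$ has rational singularities, so the lifting of Theorem \ref{t-klt} satisfies Proposition \ref{p-descent}(ii). If $\Sigma\ne\emptyset$, such a lifting is provided by Proposition \ref{p-polarisation}.
\end{proof}

\begin{thebibliography}{BBKW24}

\bibitem[AZ21]{AZ21} P.~Achinger and M.~Zdanowicz, \emph{Serre--Tate theory for Calabi--Yau varieties}, J. Reine Angew. Math. \textbf{780} (2021); arXiv:1807.11295.

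\bibitem[Art66]{Art66} M.~Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. \textbf{88} (1966).

\bibitem[BBKW24]{BBKW24} F.~Bernasconi, I.~Brivio, T.~Kawakami and J.~Witaszek, \emph{Lifting globally $F$-split surfaces to characteristic zero}, J. Reine Angew. Math. (2024); arXiv:2205.01779.

\bibitem[BP25]{BP25} F.~Bernasconi and Q.~Posva, \emph{Equisingular lifting of semi-log canonical $F$-split $K$-trivial surfaces}, arXiv:2506.01007.

\bibitem[BT24]{BT24} L.~Brantner and L.~Taelman, \emph{Deformations and lifts of Calabi--Yau varieties in characteristic $p$}, arXiv:2407.09256.

\bibitem[BK05]{BK05} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[CvS09]{CvS09} S.~Cynk and D.~van Straten, \emph{Small resolutions and non-liftable Calabi--Yau threefolds}, Manuscripta Math. \textbf{130} (2009).

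\bibitem[Del81]{Del81} P.~Deligne, \emph{Rel\`evement des surfaces K3 en caract\'eristique nulle}, in: Surfaces alg\'ebriques, Lecture Notes in Math. 868, Springer, 1981.

\bibitem[Eke87]{Eke87} T.~Ekedahl, \emph{Foliations and inseparable morphisms}, in: Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math. 46, Amer. Math. Soc., 1987.

\bibitem[Ill79]{Ill79} L.~Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979).

\bibitem[Ill05]{Ill05} L.~Illusie, \emph{Grothendieck's existence theorem in formal geometry}, Chapter 8 of: Fundamental algebraic geometry, Math. Surveys Monogr. 123, Amer. Math. Soc., 2005.

\bibitem[JLR26]{JLR26} E.~Jovinelly, B.~Lehmann and E.~Riedl, \emph{Globally $F$-regular varieties are rationally chain connected}, arXiv:2611.25068.

\bibitem[Kat96]{Kat96} F.~Kato, \emph{Log smooth deformation theory}, Tohoku Math. J. (2) \textbf{48} (1996).

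\bibitem[Kaw22]{Kaw22} T.~Kawakami, \emph{Bogomolov--Sommese vanishing and liftability for surface pairs in positive characteristic}, Adv. Math. \textbf{409} (2022); arXiv:2108.03768.

\bibitem[Lip69]{Lip69} J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{36} (1969).

\bibitem[MS87]{MS87} V.~B.~Mehta and V.~Srinivas, \emph{Varieties in positive characteristic with trivial tangent bundle}, with an appendix by M.~V.~Nori and V.~Srinivas, Compositio Math. \textbf{64} (1987).

\bibitem[Nyg83]{Nyg83} N.~O.~Nygaard, \emph{The Tate conjecture for ordinary K3 surfaces over finite fields}, Invent. Math. \textbf{74} (1983).

\bibitem[Ogu79]{Ogu79} A.~Ogus, \emph{Supersingular K3 crystals}, Ast\'erisque \textbf{64} (1979).

\bibitem[Sch09]{Sch09} K.~Schwede, \emph{$F$-injective singularities are Du Bois}, Amer. J. Math. \textbf{131} (2009).

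\bibitem[Ser61]{Ser61} J.-P.~Serre, \emph{Exemples de vari\'et\'es projectives en caract\'eristique $p$ non relevables en caract\'eristique z\'ero}, Proc. Nat. Acad. Sci. U.S.A. \textbf{47} (1961).

\bibitem[Wah76]{Wah76} J.~Wahl, \emph{Equisingular deformations of normal surface singularities, I}, Ann. of Math. (2) \textbf{104} (1976).

\bibitem[Zda18]{Zda18} M.~Zdanowicz, \emph{Liftability of singularities and their Frobenius morphism modulo $p^2$}, Int. Math. Res. Not. IMRN (2018).

\end{thebibliography}
\end{document}
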